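\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{question}{Question}

\def\QQ{{\mathbb{Q}}}
\def\CC{{\mathbb{C}}}
\def\ZZ{{\mathbb{Z}}}
\def\FF{{\mathbb{F}}}
\def\PP{{\mathbb{P}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Completely decomposable Jacobian varieties without computer search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Paulhus and Rojas used computer searches through group actions to obtain curves with completely decomposable Jacobian in $99$ genera. We give a proof of their theorem which can be checked by hand. Abelian covers of curves of genus one and two, together with a count of fixed points, account for $87$ of the genera. Five explicit curves account for the other twelve. We also recover all the genera in which they found families, and obtain eleven genera which appear to be new, the smallest being $59$.
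\end{abstract}

\maketitle

\section{Introduction}

A complex abelian variety is {\it completely decomposable} when all of its simple isogeny factors have dimension one. The study of Jacobians with this property is guided by two open questions of Ekedahl and Serre \cite{ES}.

\begin{question} Does every positive integer occur as the dimension of a completely decomposable Jacobian?
\end{question}

\begin{question} Do only finitely many integers occur?
\end{question}

Their examples, which reach genus $1297$, come from modular curves and from unramified covers of curves of small genus. Yamauchi \cite{Y} continued the study of the curves $X_0(N)$. Paulhus and Rojas \cite{PR} then filled many gaps by applying the group algebra decomposition to curves with many automorphisms and passing to intermediate covers. Since then, Rodr\'iguez and Rojas \cite{RR} have added genus $101$, Paulhus and Sutherland \cite{PS} thirteen more genera, and Auffarth \cite{Au} the genera $889$ and $1777$.

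The proof in \cite{PR} is a machine computation. It draws dozens of groups, of order up to $15552$, from classifications of group actions and from low index subgroup searches. Their generating vectors, characters and subgroups are computed in Magma. The modular curves of \cite{PS} give a second proof for many of the same genera, again by computer.

Here we prove the main theorem of \cite{PR} by hand. Their list consists of the numbers in ordinary type below. The bold numbers come out of the same constructions, and appear neither in the list of known genera in \cite{PS} nor in \cite{Au}.

\medskip
\noindent{\bf Theorem.} {\it Let $g$ be one of}
\begin{quote}
1--37, 39--55, 57, 58, {\bf 59}, 61--65, 67, 69, 71--73, 79--82, 85, 89, 91, 93, 95, 97, 103, 105--107, 109, 118, 121, 125, 129, 142, 145, 154, {\bf 160}, 161, {\bf 162}, 163, {\bf 181}, 193, 199, 211, 213, 217, 244, 257, {\bf 307}, {\bf 321--323}, 325, {\bf 430}, 433, {\bf 631}, {\bf 645}.
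\end{quote}
{\it Then some curve of genus $g$ has completely decomposable Jacobian. The curve is an explicit Galois cover, or the quotient of one by a group of automorphisms, and its elliptic factors are produced by group actions. For the genera in Theorem \ref{T:family} there is a positive dimensional family of such curves.}
\medskip

The simplification comes from choosing covers whose Jacobians decompose for a single reason, so that only the genera of their quotients remain to be computed. The reason is due to Ekedahl and Serre \cite[\S4]{ES}: the hyperelliptic involution inverts every unramified character of a curve of genus two. We reprove their result, and use it also for elliptic curves with two branch points. The systematic use of quotients is the idea of \cite{PR}. Fixed points of lifts of the hyperelliptic involution were counted by a different method in \cite{HS}, for covers lying on $(1,d)$-polarized abelian surfaces.

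Twelve genera need five further curves. These were found by looking for the structure behind the entries of orders $1152$, $2304$, $3072$, $5760$ and $11664$ in the tables of \cite{PR}, and they may well be the same curves. Our examples in genus $50$ and $51$ are also close to examples there. No result of \cite{PR} is used in the proofs.

Section \ref{S:tech} contains the decomposition criteria and the fixed point count. The Theorem is the union of Theorems \ref{T:abelian}--\ref{T:family}, which are proved in Section \ref{S:results}. Section \ref{S:comp} notes the limits of the method.

\section{Techniques}\label{S:tech}

A curve is a compact connected Riemann surface. We call a curve $X$ {\it split} if its Jacobian $JX$ is completely decomposable. By Poincar\'e reducibility, any curve covered by a split curve is split. A curve of genus two is split if it has an involution other than the hyperelliptic one. This happens whenever an involution of $\PP^1$ permutes its six branch points freely, since the curve then has an equation $y^2=F(x^2)$.

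Write $f(t)$ for the number of fixed points of an automorphism $t\neq1$. For a finite group $H$ of automorphisms of $X$, the Riemann--Hurwitz formula reads
\begin{equation}\label{eq:RH}
g(X/H)=1+\frac{1}{2|H|}\Big(2g(X)-2-\sum_{1\ne t\in H}f(t)\Big).
\end{equation}
Throughout, $\omega=e^{2\pi i/3}$ and $\mu_n$ is the group of $n$th roots of unity.

\subsection{Abelian covers}

Let $Y$ be a curve and $B\subset Y$ a finite set. A {\it character} is a homomorphism $\chi\colon H_1(Y\setminus B,\ZZ)\to\CC^*$ of finite order. Let $r(\chi)$ be the number of points where $\chi$ ramifies. The local monodromies have product $1$, so $r(\chi)\neq1$. We identify quadratic characters on $\PP^1$ with their branch sets, which are the sets of even size.

A finite group $A$ of characters defines an abelian cover $Y_A\to Y$ of degree $|A|$. We write $Y_\chi$ when $A=\gen\chi$. The deck group decomposes $H^1(Y_A,\CC)$ into eigenspaces $H_\chi$ for $\chi\in A$, and the Euler characteristic gives $\dim H_\chi=2g(Y)-2+r(\chi)$ for $\chi\ne1$. Collecting Galois conjugate characters, we get
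\[
JY_A\sim JY\times\prod_{1\neq\gen\chi\subset A}P_\chi,\qquad
\dim P_\chi=\tfrac12\varphi(n)\big(2g(Y)-2+r(\chi)\big).
\]
Here $n$ is the order of $\chi$, and $P_\chi$ is the part of $JY_\chi$ on which a generator $\zeta$ of the deck group satisfies the $n$th cyclotomic polynomial. In particular $Y_A$ is split if every $Y_\chi$ is.

\begin{lem}\label{L:cyclic}
Let $\chi$ have order $n>1$, with $2g(Y)-2+r(\chi)=2$. Let $\alpha$ be an automorphism of $Y$ of order $\varphi(n)$ with $\alpha^*\chi=\chi^j$, where $j$ generates $(\ZZ/n)^*$. Assume that $\alpha$ fixes a point where $\chi$ is unramified, or that $n$ is an odd prime. Then $P_\chi$ is isogenous to a power of an elliptic curve.
\end{lem}

\begin{proof}
There is a lift $t$ of $\alpha$ to $Y_\chi$ with $t^{\varphi(n)}=1$. In the first case take a lift fixing a point above the given one. In the second case any lift will do, because $t^{\varphi(n)}$ is a deck transformation commuting with $t$. Conjugation by $t$ generates the Galois group of the field $\QQ(\zeta)\subset\End_\QQ(P_\chi)$. Hence $\zeta$ and $t$ define an action on $P_\chi$, up to isogeny, of the twisted group ring of $\QQ(\zeta)/\QQ$, which is the matrix algebra $M_{\varphi(n)}(\QQ)$. So $P_\chi$ is isogenous to a $\varphi(n)$th power, and its dimension is $\varphi(n)$.
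\end{proof}

Part (a) of the next result is \cite[Proposition 3 and Corollaire]{ES}.

\begin{prop}\label{P:split}
Let $A$ have exponent dividing $4$ or $6$. Then $Y_A$ is split if
\begin{enumerate}
\item[(a)] $Y$ is split of genus two and $A$ is unramified, or
\item[(b)] $Y$ has genus one and each $\chi\in A$ ramifies at no more than two points.
\end{enumerate}
\end{prop}

\begin{proof}
Let $1\ne\chi\in A$. In case (a), let $\iota$ be the hyperelliptic involution. In case (b), either $P_\chi=0$ or $\chi$ ramifies at two points $P,Q$, and then we put $\iota(z)=P+Q-z$. The quotient of $Y$, respectively $Y\setminus\{P,Q\}$, by $\iota$ is simply connected. Therefore $\iota$ acts as $-1$ on the first homology group, and $\iota^*\chi=\chi^{-1}$. Apply Lemma \ref{L:cyclic} with $\alpha=\iota$ if $n\in\{3,4,6\}$, and with $\alpha=1$ if $n=2$.
\end{proof}

\subsection{Fixed points}

To apply \eqref{eq:RH} to $Y_A$, we only need to know the invariant characters.

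\begin{lem}\label{L:fix}
Let $\alpha$ be an automorphism of $Y$ of order $m>1$ preserving $B$ and $A$, and let $A^\alpha\subset A$ be the fixed subgroup. Let $t$ be a lift of $\alpha$ to $Y_A$ of order $m$.
\begin{enumerate}
\item[(i)] $t$ has the same number of fixed points on $Y_A$ as on $Y_{A^\alpha}$.
\item[(ii)] If $m$ is prime to $|A|$, then $f(t)$ is the number of points of $Y_{A^\alpha}$ above the fixed points of $\alpha$.
\item[(iii)] Suppose that $A^\alpha$ is unramified at the fixed points of $\alpha$, and that $t$ fixes a point above $p\notin B$. Then $A^\alpha$ is the isomorphic pullback of a unique group $A'$ of characters on $Y/\gen\alpha$ unramified at the image of $p$. We have
\[ f(t)=k\,|A'|, \]
where $k$ counts the fixed points of $\alpha$ at whose images $A'$ is unramified.
\end{enumerate}
\end{lem}

A lift of order $m$ exists in both situations. In (ii) take a suitable power of any lift. If $\alpha$ fixes $p\notin B$, take the lift fixing a chosen point above $p$.

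\begin{proof}
The map $t$ permutes the spaces $H_\chi$ as $\alpha$ permutes $A$. So only $A^\alpha$ contributes to its trace on $H^1$, and (i) follows from the Lefschetz formula.

On $Y_{A^\alpha}$, the map $t$ commutes with the deck group $D$. Hence it acts on the fiber above a fixed point $q$ of $\alpha$ as some $d_q\in D$ does. In (ii) this permutation has order dividing both $m$ and $|D|$, so it is trivial.

In (iii), the cover $Y_{A^\alpha}/\gen t\to Y/\gen\alpha$ has group $D$ and pulls back to $Y_{A^\alpha}\to Y$. Let $A'$ be its character group. Its inertia group at the image of $q$ is $\gen{d_q}$, and $d_p=1$. The fiber above $q$ contains $|D|$ fixed points if $d_q=1$, and none otherwise. Finally, $A'$ is unique because every nontrivial character of the cover $Y\to Y/\gen\alpha$ ramifies at the image of $p$.
\end{proof}

\subsection{The group algebra decomposition}\label{S:gpalg}

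Two of our curves require the following standard facts. Let $x_1,\dots,x_r$ be generators of a finite group $G$ with product $1$. They define a $G$-cover $X\to\PP^1$ with these local monodromies. A nontrivial irreducible complex representation $R$ occurs in $H^1(X,\CC)$ with multiplicity
\begin{equation}\label{eq:mult}
m(R)=(r-2)\dim R-\sum_i\dim R^{x_i};
\end{equation}
see \cite{Br}. If $R$ is realizable over $\QQ$, it corresponds to a factor $M_{\dim R}(\QQ)$ of $\QQ[G]$. Its isotypical part in $JX$ is then isogenous to a power of an abelian variety of dimension $m(R)/2$; see \cite{LR}. So, for a normal subgroup $Z$ of $G$:
\begin{itemize}
\item[($*$)] $X$ is split if $X/Z$ is split and every irreducible $R$ which is nontrivial on $Z$ is realizable over $\QQ$ and has $m(R)\le2$.
\end{itemize}
The branch fibers are the coset spaces $G/\gen{x_i}$. Hence, if $1\neq t\in\gen{x_i}$ and $t$ is not conjugate into any other $\gen{x_j}$, then
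\begin{equation}\label{eq:norm}
f(t)=[N_G(\gen t):\gen{x_i}].
\end{equation}

\section{Results}\label{S:results}

For a curve $C$ of genus two, let $J[n]\cong H^1(C,\ZZ)/n\cong(\ZZ/n)^4$ be the group of unramified characters of order dividing $n$. Besides $\iota$, we use the automorphisms
\begin{align*}
\sigma(x,y)&=(-x,y) &&\text{of}\quad y^2=x^6+\lambda x^4+\nu x^2+1,\\
\rho(x,y)&=(\omega x,y) &&\text{of}\quad y^2=x^6+\lambda x^3+1,\\
\tau(x,y)&=(-x,iy) &&\text{of}\quad y^2=x(x^4+\lambda x^2+1).
\end{align*}
They have $2$, $4$ and $2$ fixed points respectively. All smooth members of these families are split, since $x\mapsto-x$ or $x\mapsto1/x$ permutes the branch points freely. As $C/\gen\rho=\PP^1$ and $\tau^2=\iota$, the lattice $H^1(C,\ZZ)$ is $\ZZ[\omega]^2$ as a $\rho$-module and $\ZZ[i]^2$ as a $\tau$-module.

\subsection{Abelian cover examples}

\begin{thm}\label{T:abelian}
There is a split curve of each genus in {\rm \{1--7, 9--11, 13, 16, 17, 19, 21, 25, 28, 31, 33, 37, 46, 49--51, 55, 61, 65, 73, 82, 91, 109, 129, 145, 163, 181, 217, 257, 325, 433\}}.
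\end{thm}

\begin{proof}
Genus $1$ is trivial. For $C$ split and $A$ a subgroup of $J[4]$ or $J[6]$, the curve $C_A$ is split of genus $|A|+1$. This gives every $g$ such that $g-1$ divides $256$ or $1296$.

On an elliptic curve with $B=\{P,Q\}$, the characters of order dividing $6$ form a group $(\ZZ/6)^3$. For $M\mid36$, choose a subgroup of order $6M$ containing a character whose local monodromy has order $6$. The cover is split of genus $5M+1$. This gives $6$, $11$, $16$, $21$, $31$, $46$, $61$, $91$ and $181$.

For genus $50$, take $A=\{\chi\in J[7]:\rho^*\chi=\chi^2\}$, of order $49$, and apply Lemma \ref{L:cyclic} with $\alpha=\iota\rho$ and $j=5$. For genus $51$, take the product of $\{\chi\in J[5]:\tau^*\chi=\chi^2\}$ with a subgroup of order $2$ in $J[2]^\tau$. This group has order $50$. Lemma \ref{L:cyclic} applies to its characters of orders $5$ and $10$ with $\alpha=\tau$ and $j=7$, and to its quadratic character with $\alpha=1$.
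\end{proof}

\subsection{Intermediate cover examples}

The next curves are quotients of the covers just constructed, so they are automatically split.

\begin{thm}\label{T:quot}
There is a split curve of each genus in the last column of Table \ref{Tb}, and of each genus in $\{20,30,32,36,41,59,62,64,72,322\}$.
\end{thm}

\begin{table}[ht]
\caption{Quotients of prime degree. With $h=g(Y_A)-1$ and $f=f(t)$, the genus is $1+h/2-f/4$ for $\iota$ and $\sigma$, and $1+(h-f)/3$ for $\rho$.}\label{Tb}
\small
\begin{tabular}{c c l c l l}
$g(Y)$ & $\alpha$ & $A'$ & $f=k\cdot|A'|$ & $h$ & Genus of $Y_A/\gen t$\\ \hline
2 & $\iota$ & trivial & $6\cdot1$ & 49, 81 & 24, 40\\
 & & $\gen{12}$ & $4\cdot2$ & 18, 54, 162 & 8, 26, 80\\
 & & $\gen{1234}$ & $2\cdot2$ & 54, 162 & 27, 81\\
 & & $\gen{12,2345}$ & $1\cdot4$ & 36, 108, 324 & 18, 54, {\bf 162}\\
 & & $\gen{12,34}$ & $2\cdot4$ & 108, 324 & 53, 161\\
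 & & $\gen{12,23}$ & $3\cdot4$ & 108, 324 & 52, {\bf 160}\\
 & & $\gen{12,23,45}$ & $1\cdot8$ & 32, 72, 216, 648 & 15, 35, 107, {\bf 323}\\
 & & $\gen{12,23,34}$ & $2\cdot8$ & 64, 216, 648 & 29, 105, {\bf 321}\\
 & & all & $1\cdot16$ & 144, 256, 432, 1296 & 69, 125, 213, {\bf 645}\\ \hline
1 & $\iota$ & $\gen{01}$ & $3\cdot2$ & 45 & 22\\
 & & $\gen{01,02}$ & $2\cdot4$ & 30, 90 & 14, 44\\
 & & $\gen{01,23}$ & $1\cdot4$ & 90 & 45\\
 & & all & $1\cdot8$ & 180 & 89\\ \hline
2 & $\sigma$ & order 4 & $2\cdot4$ & 48, 144 & 23, 71\\
 & & order 12 & $2\cdot12$ & 144, 216, 432 & 67, 103, 211\\
 & & order 16 & $2\cdot16$ & 128, 256 & 57, 121\\
 & & order 18 & $2\cdot18$ & 324 & 154\\
 & & order 36 & $2\cdot36$ & 432, 648, 1296 & 199, {\bf 307}, {\bf 631}\\ \hline
2 & $\rho$ & trivial & $4\cdot1$ & 256 & 85\\
 & & $\gen{(1,1,1)}$ & $1\cdot3$ & 36, 144 & 12, 48\\
 & & $\gen{(1,2,0)}$ & $2\cdot3$ & 144 & 47\\
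 & & all & $1\cdot9$ & 108, 324, 432, 1296 & 34, 106, 142, {\bf 430}\\ \hline
\end{tabular}
\end{table}

\begin{proof}
Each row of the table is an instance of Lemma \ref{L:fix}(iii), with $p$ a fixed point of $\alpha$. We explain the notation and check that the groups $A$ exist. Note that $h=|A|$ when $g(Y)=2$, and $h=5|A|/6$ when $g(Y)=1$.

{\it The involution $\iota$ in genus two.} Every $A$ is stable, and $A^\iota=A\cap J[2]$. Number the branch points of $C\to\PP^1$ other than the image of $p$ from $1$ to $5$. Then $A'$ can be any group of even subsets of $\{1,\dots,5\}$, and $6-k$ is the size of their union. In the table, $12$ stands for $\{1,2\}$, and so on. A subgroup of $J[2]$ of order $2^a$ is the $2$-torsion of a subgroup of $J[6]$ of order $2^a3^b$ for any $b\le4$, and of a subgroup of $J[4]$ of order $2^c$ for any $a\le c\le 2a$. For $h=49$ use the curve of genus $50$ above.

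{\it The involution $\iota$ in genus one.} Label the common image of $P$ and $Q$ in $Y/\gen\iota$ by $0$, and the branch points other than the image of $p$ by $1,2,3$. Then $A'$ can be any group of even subsets of $\{0,1,2,3\}$, and $4-k$ is the number of nonzero labels used. Let $A$ be the product of its pullback with a ramified group of cubic characters of order $9$ or $27$. The label $0$ is used in each row, so the ramification index is $6$.

{\it The involution $\sigma$.} The map $C\to C/\gen\sigma$ has two branch points, and no character ramifies at just one point. So $k=2$. Since $C/\gen\sigma$ is elliptic, we also get $|J[n]^\sigma|=n^2$. Both eigenspaces in $J[3]$ thus have order $9$, so the $3$-part of $(|A|,|A^\sigma|)$ can be $(3^{a+b},3^a)$ for any $a,b\le2$. For the $2$-part, $J[2]$ and $J[4]$ give $(16,4)$ and $(256,16)$. Each has a stable subgroup of index $2$ containing its fixed subgroup, which gives $(8,4)$ and $(128,16)$. The group $\gen{\chi,\sigma^*\chi}$ with $\chi\in J[2]$ not fixed gives $(4,2)$. Products of these yield all the entries.

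{\it The automorphism $\rho$.} The invariant characters form the group $(1-\rho)J[3]$ of order $9$. They descend to the cubic characters on $\PP^1$ branched within the three branch points other than the image of $p$. We write these as vectors in $\FF_3^3$ with sum zero, so $4-k$ is the size of the support of $A'$. Any subgroup of $J[3]$ containing $(1-\rho)J[3]$ is stable. Any line in $(1-\rho)J[3]$ is the fixed subgroup of a cyclic $\ZZ[\omega]$-module of order $9$. For the $2$-part there are stable subgroups of $J[2]$ of orders $4$ and $16$. For $h=256$ take $A=J[4]$. This completes the table.

{\it Quotients of degree four.} Let $t$ be a lift of $\tau$ fixing a point above $p$. If $A=J[3]$, then $f(t)=2$ and $f(t^2)=6$, so $C_A/\gen t$ has genus $20$. If $A\supset J[2]$, then $t^2$ has $16$ fixed points, all above $p$. Hence $f(t)=|A^\tau|=4$, and the genus is $|A|/4-2$. Taking $J[4]$, a stable subgroup of index $2$ in it, and $J[6]$ gives $62$, $30$ and $322$.

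{\it Noncyclic quotients.} The map $C\to C/\gen{\iota,\sigma}=\PP^1$ has five branch points. Let $Y$ be the cover defined by all even subsets of these (Humbert's curve). Its group $D\cong(\ZZ/2)^4$ is generated by the local monodromies $s_1,\dots,s_5$, whose product is $1$. These have $8$ fixed points each, and the other involutions have none. They induce $\iota,\iota,\iota,\sigma,\iota\sigma$ on $C$, and $Y\to C$ is unramified with group $(\ZZ/2)^2$. So $Y_{J[3]}$ is split of genus $325$, by Proposition \ref{P:split}(a). The group $D$ lifts to it by Sylow's theorem, and Lemma \ref{L:fix}(ii) gives $f(s_i)=8,8,8,72,72$. By \eqref{eq:RH}, the subgroups
\[
\gen{s_1,s_4},\quad \gen{s_4,s_5},\quad \gen{s_1,s_2,s_4},\quad \gen{s_1,s_4,s_5},\quad \gen{s_1,s_2s_3,s_2s_4}
\]
have quotients of genus $72$, $64$, $36$, $32$ and $41$.

{\it Genus $59$.} Let $E=\CC/\ZZ[\omega]$, let $\alpha$ be multiplication by $\omega$, and let $P,Q$ be its nonzero fixed points. Take the cover $E_A$ of genus $181$, and a lift $t$ fixing a point above $0$. The segments from $0$ to $1,\omega,\omega^2$ give a basis of $H_1(E\setminus\{P,Q\},\ZZ)$. It is permuted cyclically by $\alpha$, and its sum is a loop around a puncture. So $E_{A^\alpha}$ has degree $6$, ramification index $2$, and genus $4$. On it $t$ fixes the six points above $0$, and \eqref{eq:RH} allows no more. By Lemma \ref{L:fix}(i), $E_A/\gen t$ has genus $1+(180-6)/3=59$.
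\end{proof}

\subsection{Examples with symmetric branch sets}

In the next three covers each $Y_\chi$ is split because of a symmetry depending on $\chi$. Covers of $\PP^1$ like the first are also studied in \cite{CHQ}.

\begin{thm}\label{T:sym}
There are split curves of genus $39$, $42$ and $63$.
\end{thm}

\begin{proof}
{\it Genus $39$.} Let $Y=\PP^1$ and $B=\mu_9\cong\ZZ/9$. Let $A$ consist of the $64$ subsets meeting each coset of $\mu_3$ in $0$ or $2$ points. Then $Y_A$ has genus $81$, and each $Y_\chi$ has genus at most two. In genus two the branch set is the complement of a set $\{a,b,c\}\subset\ZZ/9$ with distinct residues modulo $3$. The sum $a+b+c$ is a multiple of $3$, so it is one of $3a,3b,3c$, say $3c$. The reflection $j\mapsto2c-j$ is induced by an involution of $\PP^1$. It exchanges $a$ and $b$ and fixes only $c$, so it permutes the six branch points freely. Thus $Y_A$ is split.

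Take $\alpha(x)=1/x$ and $p=-1$. There are $8$ invariant sets in $A$, and none contains $x=1$. The character $\{\omega,\omega^2\}$ descends to one which must ramify at the image of $x=1$, as it would otherwise have just one branch point. Lemma \ref{L:fix}(iii) gives $f(t)=8$, so the quotient has genus $39$.

{\it Genus $42$.} Let $E=\CC/\ZZ[\omega]$ and $B=E[2]$. Let $A$ consist of the $16\cdot8$ characters with values in $\mu_4$ and local monodromies $\pm1$. Then $E_A$ has genus $129$. By Proposition \ref{P:split}(b), we need only split $E_\chi$ for the $16$ characters ramified at all four points.

Multiplication by $2$ makes $E\setminus B$ a cover of $E\setminus\{0\}$, whose fundamental group is free on $a,b$. Pass to the quotient in which $c=[a,b]$ is central of order $2$. The image of $\pi_1(E\setminus B)$ is the center $\Lambda=\gen{a^2,b^2,c}\cong\ZZ^2\times\ZZ/2$, and our $16$ characters are the maps $\chi\colon\Lambda\to\mu_4$ with $\chi(c)=-1$. Since $(ab)^2=a^2b^2c$, some $d\in\{a,b,ab\}$ has $\chi(d^2)=\pm1$. So $\chi$ extends to a character $\chi'\colon\gen{d,\Lambda}\to\mu_4$. The group $\gen{d,\Lambda}$ corresponds to an intermediate elliptic curve $E'$ with two punctures. Now $E_\chi$ is the cover of $E'$ defined by $\chi'$ and the quadratic character of $E\to E'$, so it is split by Proposition \ref{P:split}(b).

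Let $\alpha$ be multiplication by $\omega$. It fixes no nontrivial unramified character in $A$, and no even subset of $B$ except $\emptyset$ and $B$. Also $|A^\alpha|\equiv128\pmod 3$. Hence $E_{A^\alpha}$ is a double cover branched at $B$. The fixed points of $\alpha$ are $0$ and two points outside $B$. Lemma \ref{L:fix}(ii) gives $f(t)=1+2+2$, so the quotient has genus $42$.

{\it Genus $63$.} Let $A_5$ act on the sphere $S$ as the rotation group of an icosahedron, so $S\to S/A_5$ has branching orders $2,3,5$. Let $S'\to S/A_5$ be the $S_3$-cover with orders $2,3,2$ at the same points. Their normalized fiber product $Y$ has group $A_5\times S_3$, orders $2,3,10$, and genus $13$. Consider the $32$ quadratic characters on $S$ given by unions of an even number of the six antipodal pairs of vertices. They become unramified on $Y$, and the only nontrivial one which becomes trivial is the set of all vertices. They therefore give a group $A$ of order $16$, and $Y_A$ has genus $193$.

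Each $1\neq\chi\in A$ is represented by two antipodal pairs. These form an orbit of a Klein four-group $N\subset A_5$. Indeed, this is clear for the vertices $(0,\pm1,\pm\frac{1+\sqrt5}2)$, and $A_5$ is doubly transitive on the six pairs. On the line $S/N$ mark six points: the three images of the vertices and the three branch points of $S\to S/N$. The normalizer $A_4$ of $N$ permutes them in two $3$-cycles. So the double cover $C$ branched at these points belongs to the family with automorphism $\rho$, and is split.

The map $S/N\to S/A_5$ has ramification index $5$ at the images of vertices and $3$ at those of face centers. At the images of edge midpoints it has index $2$, except for index $1$ at the three marked ones. So $S'$ pulls back to an $S_3$-cover of $S/N$ branched exactly at the six marked points, with transpositions as monodromy. This is an unramified cyclic triple cover of $C$. The curve $Y_\chi$ is its compositum with double covers of $S/N$ branched within the marked points: two which generate $S$, and one branched at the image of our orbit and at one branch point of $S\to S/N$. Thus $Y_\chi\to C$ is unramified and abelian of exponent $6$. By Proposition \ref{P:split}(a), $Y_A$ is split.

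Let $\alpha\in A_5\times S_3$ be a local monodromy of order $3$. Both its components are nontrivial, so $\gen\alpha$ has normalizer of order $18$, and $\alpha$ has $6$ fixed points by \eqref{eq:norm}. It permutes the antipodal pairs in two $3$-cycles, so $A^\alpha=1$. Lemma \ref{L:fix}(ii) gives $f(t)=6$, and the quotient has genus $63$.
\end{proof}

\subsection{Heisenberg cover examples}

The remaining genera come from two instances of one construction. Fix a field $F$, a vector space $V$ with a symmetric form, and a group $\Gamma_0\subset\GL(V)$ as follows:
\[
\begin{array}{lllll}
\text{(I)} & F=\FF_4, & V=F, & u\cdot v=uv, & \Gamma_0=F^*;\\
\text{(II)} & F=\FF_3, & V=F^2, & u\cdot v=u_1v_2+u_2v_1, & \Gamma_0=\SL_2(\FF_3).
\end{array}
\]
Let $\gamma^\theta$ be the inverse of the adjoint of $\gamma$, and put $\Gamma=\Gamma_0\rtimes\gen\theta$ with $\theta^2=1$. In case (I), $\Gamma=S_3$. In case (II), $\Gamma=\GL_2(\FF_3)$ with $\theta=\mathrm{diag}(1,-1)$.

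The Heisenberg group $K$, of order $|F||V|^2$, is generated by two copies $T(V)$, $U(V)$ of $V$ and a central copy $Z=Z(F)$ of $F$, with
\[U(u)T(v)=Z(u\cdot v)T(v)U(u).\]
The group $\Gamma$ acts on $K$. An element $\gamma\in\Gamma_0$ fixes $Z$ and sends $T(v),U(u)$ to $T(\gamma v),U(\gamma^\theta u)$. The element $\theta$ inverts $Z$ and exchanges $T(v)$ with $U(-v)$.

Let $\psi$ be a nontrivial additive character of $F$. Its field of values $L$ is $\QQ$ in case (I) and $\QQ(\omega)$ in case (II). We use the Schr\"odinger representation, in the manner of Weil \cite{W}. On the space $W$ of functions $w\colon V\to L$, let $Z(z)$ act as $\psi(z)$, and put
\begin{align*}
T(v)w(x)&=w(x-v), & U(u)w(x)&=\psi(u\cdot x)w(x),\\
\gamma w(x)&=w(\gamma^{-1}x), & \theta w(x)&=|V|^{-1/2}\sum_{y\in V}\psi(-x\cdot y)\overline{w(y)}.
\end{align*}
Here $|V|^{1/2}$ is $2$ or $3$. Substitution and Fourier inversion show that this is an action of $K\rtimes\Gamma$, with $\theta$ conjugate linear. By the Stone--von Neumann theorem, $W\otimes_L\CC$ is the only irreducible representation of $K$ with central character $\psi$. So if $W$ extends linearly to a group $G'$ containing $K$ as a normal subgroup, the irreducible representations of $G'$ on which $Z$ acts by $\psi$ are the $W\otimes M$, with $M$ an irreducible representation of $G'/K$.

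\begin{thm}\label{T:heis}
There are split curves of genus $43$, $58$, $79$, $93$, $95$, $97$, $118$, $193$ and $244$.
\end{thm}

\begin{proof}
{\it Case} (I). Let $G=(K\rtimes\Gamma)\times S_3$, of order $2304$. Let $\gamma$ generate $\Gamma_0$, let $s\ne s'$ be transpositions, and put
\[
x_1=(T(1),s),\quad x_2=(\theta,1),\quad x_3=(\theta\gamma,s'),\quad x_4=(T(1)\gamma,ss')^{-1}.
\]
These have orders $2,2,2,3$ and product $1$, and they generate a subgroup projecting onto both factors. If it were proper, Goursat's lemma would give a homomorphism $K\rtimes\Gamma\to\{\pm1\}$ sending $T(1)$ to the sign of $s$. This is impossible, as $T(1)\in[\gamma,T(V)]$. So we get a $G$-cover $X$ of genus $193$.

The subgroup $K\times A_3$ acts freely. Its quotient has genus two, and is split because $\theta$ induces a noncentral involution on it. By Proposition \ref{P:split}(a), $X/Z$ is split.

An irreducible representation nontrivial on $Z$ has the form $R=W\otimes M$, where $M$ is an irreducible representation of $S_3\times S_3$, of dimension $d$ say. It is realizable over $\QQ$. On $W$, the element $T(1)$ has trace $0$. So do $\theta$ and its conjugate $\theta\gamma$, since $\sum_x\psi(x^2)=0$. The element $x_4$ permutes $V$ with one fixed point and one $3$-cycle. Hence \eqref{eq:mult} gives
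\[ m(R)=8d-3\cdot2d-(d+\dim M^{x_4})=d-\dim M^{x_4}. \]
Either $d\le2$, or $d=4$ and $\dim M^{x_4}=2$. By ($*$), $X$ is split.

In $K\rtimes\Gamma$, the centralizer of $T(1)$ is $T(V)Z$, of order $16$. The elements of $K/Z$ fixed by $\theta$ are represented by the $U(u)T(u)$, and $\theta$ multiplies these by $Z(u^2)$. So the centralizer of $\theta$ is $Z\times\gen\theta$, of order $8$, and $\theta$ is conjugate to every element of $\theta Z$. The elements $x_1,x_2,x_3$ are pairwise nonconjugate, so by \eqref{eq:norm} they have $16$, $24$ and $8$ fixed points. For $1\neq z\in Z$, the quotients of $X$ by $\gen z$, $\gen{x_1}$, $\gen{x_3}$ and $\gen{x_2,z}$ therefore have genus $97$, $93$, $95$ and $43$.

\smallskip
{\it Case} (II). Let $G=K\rtimes\Gamma$, of order $11664$. Let $\gamma=\left(\begin{smallmatrix}0&1\\-1&-1\end{smallmatrix}\right)$, choose $v$ outside $\ker(\gamma-1)=(\gamma-1)V$, and put
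\[ x_1=\theta,\quad x_2=T(v)\gamma,\quad x_3=(x_1x_2)^{-1}. \]
Then $x_2$ has order $3$, since $1+\gamma+\gamma^2=0$. We have $(\theta\gamma)^4=-1$ in $\Gamma$, so $x_3^8\in K$. This element commutes with $x_3^4$, which inverts $K/Z$, and with $x_3$, which inverts $Z$. Hence $x_3$ has order $8$.

The $x_i$ generate $G$. First, their images in $\Gamma$ generate a subgroup of order divisible by $24$ which is not $\Gamma_0$, and so is $\Gamma$. Next, $[x_2,x_3^4]$ lies in $K$, and its class in $K/Z=V\oplus V$ belongs to $(2v,0)+(\gamma-1)(K/Z)$. A further commutator with $x_2$ applies $\gamma-1$. As $(\gamma-1)^2=0$, the result is $(2(\gamma-1)v,0)\neq0$. Its conjugates span $K/Z$, and $Z=[K,K]$.

We get a $G$-cover $X$ of genus $244$. As before, $K$ acts freely, $C=X/K$ has genus two with a noncentral involution $\theta$, and $X/Z=C_{J[3]}$ is split.

Each irreducible representation $M$ of $\Gamma_0$ has a model over $L$ which extends to $\Gamma$ with $\theta$ conjugate linear. For the three linear characters, let $\theta$ act on $L$ by complex conjugation. In dimension three, extend scalars in the rational standard representation of $\Gamma/\{\pm1\}=S_4$. In dimension two, let $\gamma$ act as $\left(\begin{smallmatrix}\omega&1\\0&1\end{smallmatrix}\right)$ and let $\theta(z_1,z_2)=(\bar z_2,\bar z_1)$. Then $(\theta\gamma)^2$ has trace $0$ and determinant $1$, so $(\theta\gamma)^4=-1$. This defines an action of $\Gamma$, because $S_4=\gen{\theta,\gamma\mid\theta^2,\gamma^3,(\theta\gamma)^4}$. Its twists by the linear characters complete the list, as $3\cdot1^2+3^2+3\cdot2^2=24$.

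Let $d=\dim_LM$, and regard $R=W\otimes_LM$ as a rational representation of $G$ of dimension $18d$. Its complexification is induced from the representation $W\otimes M$ of $K\rtimes\Gamma_0$. Since $\theta$ inverts $Z$, these induced representations are exactly the irreducible representations of $G$ nontrivial on $Z$.

Now $\dim_\QQ R^{x_1}=9d$, as $x_1$ is conjugate linear, and $\dim_\QQ R^{x_2}=6d$, as $x_2$ permutes $V$ freely. By Sylow's theorem $x_3^2$ is conjugate to some $\delta\in\Gamma_0$ of order $4$, and $\delta$ permutes $V$ with one fixed point and two $4$-cycles. Since $x_3$ is conjugate linear, $\dim_\QQ R^{x_3}=\dim_LR^\delta=2d+\dim_L M^\delta$. Hence
\[ m(R)=18d-9d-6d-(2d+\dim_L M^\delta)=d-\dim_L M^\delta. \]
Either $d\leq 2$, or $d=3$ and $\delta$ acts as a double transposition, which fixes a line. By ($*$), $X$ is split.

The normalizers of $\gen{\delta^2}$ and $\gen\delta$ in $G$ are $Z\rtimes\Gamma$ and $Z\rtimes N_\Gamma(\gen\delta)$, of orders $144$ and $48$. So $f(x_3^4)=18$ and $f(x_3^2)=6$, and the quotients by $\gen{x_3^4}$ and $\gen{x_3^2}$ have genus $118$ and $58$. Finally, $x_2$ has trace $0$ on every $R$ above, so it has as many fixed points on $X$ as on $C_{J[3]}$. Every automorphism of order $3$ in genus two has the form $\rho$, so this number is $9$, as in the last row of Table \ref{Tb}. Thus $X/\gen{x_2}$ has genus $79$.
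\end{proof}

\subsection{Examples of families}

The next statement includes every genus in \cite[Theorem 3.3]{PR}.

\begin{thm}\label{T:family}
Let $g$ be a genus from Theorem \ref{T:abelian}, from the last column of Table \ref{Tb}, or from $\{41,43,93,95,97,193\}$. Then there is a family of split curves of genus $g$ whose image in moduli has positive dimension.
\end{thm}

\begin{proof}
Genus $1$ is clear. In each construction the base moves: it is a curve $C$ in one of the three families above, a triple $(E,P,Q)$, or a line with four marked points. A curve of genus at least two has finitely many automorphisms, so it is a Galois cover of only finitely many such bases. Hence the Galois covers $X$ move too. This settles Theorem \ref{T:abelian} and the genera $97$ and $193$. The curve of genus $41$ maps onto the double cover of $\PP^1$ branched at four of five arbitrary points. It moves because a fixed curve covers only countably many elliptic curves.

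The other curves have the form $X/\gen t$ with $t$ of prime order. It is enough to find a conjugate $t'\notin\gen t$ such that $X/\gen{t,t'}$ has genus at least two. For then $X$ is the normalization of a component of the fiber product of two maps from $X/\gen t$ to a curve of genus at least two. By the theorem of de Franchis and Severi, a given curve has only finitely many nonconstant maps to such curves. So only finitely many $X$ have the same quotient.

Take $t'=dtd^{-1}$, and write $h=g(X)-1$. In the rows of Table \ref{Tb} for $\rho$, let $d$ be a deck transformation of order $2$. Then $\gen{t,t'}\cong A_4$, and by \eqref{eq:RH} we need $8f<2h$. In the other rows, let $d$ be a deck transformation of prime power order which does not commute with $t$. Over an elliptic base, choose it of order $3$ and without fixed points. Then $\gen{t,t'}$ is dihedral of order $2m$, its rotations act freely, and we need $mf<2h$. Here $m\le4$, except that $m=7$ when $h=49$. These inequalities hold in every row. For $93$ and $95$ take $d=(1,ss')$, and for $43$ take $d=(\gamma,1)$ acting on the curve of genus $97$. In these cases the rotations again act freely, with $m=3$, $f\le24$ and $h\ge96$.
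\end{proof}

\section{Complications}\label{S:comp}

The list in the Theorem records the outcome of a search, and our proof still has to produce each genus, although for most of them this takes one evaluation of \eqref{eq:RH}. We have not determined the full automorphism groups of our curves, nor verified the individual entries in the tables of \cite{PR}.

Lemma \ref{L:cyclic} needs an automorphism of order $\varphi(n)$ on the base. Over a curve of genus two this bounds $n$, and with it the genus of the cover. So the method does not decide either question of Ekedahl and Serre. In particular we have no example in genus $56$, the first gap in \cite{PS}.

\end{document}
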